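\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cop}{\operatorname{cop}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\distconv}{\xrightarrow[N\to\infty]{d}}

\title{\large\textbf{ON WORDS OF GINIBRE MATRICES,\\ ONE LETTER AT A TIME}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubach and Peled proved that the squared singular values of a product
$G_{i_1}\cdots G_{i_m}$ of complex Ginibre matrices, with repetitions allowed,
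almost surely have a Fuss--Catalan limit with parameter $m+1$. They also proved
a central limit theorem for the trace of any word in these matrices and their
adjoints, with parameters that count spheres. We give short, self-contained
proofs of these theorems in their full form.

The proofs use one identity, obtained by integrating by parts in the first
letter of a word. The Fuss--Catalan law comes from the observation that each
letter multiplies a generating function by the same factor. No genus expansion,
non-crossing diagram, free probability or concentration inequality is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Gaussian matrix integrals have long been computed in two ways. The first, which
goes back to 't~Hooft \cite{Hooft}, expands the integral into a sum over all
gluings of some polygons and sorts the resulting surfaces by genus. The second
integrates by parts once and obtains a recursion, called the loop equation or
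Schwinger--Dyson equation. It is the analytic counterpart of Tutte's removal of
one edge from a planar map \cite{Tutte}; see \cite{GMS,Guionnet}.

\medskip

Dubach and Peled \cite{DP} took the first route to study words of Ginibre
matrices. Our purpose is to show that their main theorems have simpler proofs
along the second. Let $G_1,G_2,\dots$ be independent $N\times N$ matrices whose
entries are independent standard complex Gaussians divided by $\sqrt N$. A
\emph{$*$-word} $w$ is a finite string of the letters $G_i$ and $G_i^*$, and
$G_w$ is the corresponding matrix product. If no starred letter occurs, $w$ is
\emph{$*$-free}. The first theorem concerns singular values.

\begin{theorem}[{\cite[Theorem 1.1]{DP}}]\label{thm:FC}
If $w$ is $*$-free of length $m\ge1$, then almost surely the empirical measure
of the eigenvalues of $G_wG_w^*$ converges weakly to $\rho_{\FC}^{m+1}$, the
Fuss--Catalan distribution with parameter $m+1$.
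\end{theorem}

Earlier work had treated powers of one matrix \cite{AGT} and products of
independent matrices \cite{BBCC,PZ}. The fluctuations of the eigenvalues depend
on more than the length. Let $\cop(w)$, the \emph{coperiod} of $w$, be the
largest $n$ such that $w$ is an $n$-th power.

\begin{theorem}[{\cite[Theorem 1.2]{DP}}]\label{thm:cop}
If $w$ is $*$-free and nonempty, then for each $k$ the variables $\Tr G_w^j$,
$1\le j\le k$, converge jointly in distribution to independent Gaussians with
laws $\mathscr N_\C(0,j\cop(w))$.
\end{theorem}

In \cite{DP}, both results are derived through the proof of a limit theorem for
arbitrary $*$-words.

\begin{theorem}[{\cite[Theorem 1.4]{DP}}]\label{thm:clt}
To each $*$-word $w$ correspond integers $a_w,b_w,c_w$ for which the real and
imaginary parts of $\Tr G_w-a_wN$ converge jointly in distribution to
independent centered Gaussians, of variances $\frac{b_w+c_w}2$ and
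$\frac{b_w-c_w}2$.
\end{theorem}

The three integers count ways of gluing one or two polygons into a sphere. We
prove this sharper form too (Theorem~\ref{thm:abc}). The extensions in
\cite[Section 4]{DP} to other ensembles are not treated here.

\medskip

The argument of \cite{DP} has four stages. Wick's formula and Euler's relation
give an exact genus expansion. Inclusion--exclusion centers it. Its leading
terms are matched with Gaussian moments. Finally, spherical gluings are
described by forbidden configurations and counted. Cumulants shorten the middle
two stages, as in the work of Mingo and Speicher \cite{MS}, but rest on the same
expansion. Theorem~\ref{thm:FC} can also be approached through asymptotic
freeness \cite{Voiculescu} and the calculus of $R$-diagonal elements \cite{NS},
together with a variance estimate.

Here one identity replaces this machinery. A single induction on length yields
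both the limit of every normalized trace and a summable variance bound. One step
of the limiting recursion then gives a product rule, $H_{xu}=H_uH$, which is the
Fuss--Catalan equation after $m$ iterations. This is the whole proof of
Theorem~\ref{thm:FC}. For the fluctuations, we insert a characteristic function
into the same identity. Because this function is bounded, the variance bound
controls every error term, and no centered moment beyond the second is computed.
Topology is needed only to recognize the constants as numbers of spheres.

\medskip

The tools are classical, and our contribution is the short route through them.
The closest precedent is Guionnet's treatment of GUE matrices
\cite[Chapter 2]{Guionnet}. There, loop equations and induction on the degree
control centered moments of all orders and give a central limit theorem. The use
of a differential equation for the characteristic function is familiar from
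Lytova and Pastur \cite{LP}. Dartois and Forrester \cite{DF} derived loop
equations for a product of two independent Ginibre matrices, taking the
existence of a $1/N$ expansion from the enumeration of maps. The reason why
repeated letters do no harm, namely a count of starred and unstarred letters, is
that of \cite{DP}; see also \cite{KS} for powers. Recursions indexed by a
position in the word, similar to ours, are used by Byun and Park \cite{BP} to
count non-crossing pairings in their study of numerical ranges.

\medskip

Section~\ref{sec:words} establishes the loop equation and the limit theorems for
traces. Section~\ref{sec:app} applies them to singular values, mixed moments and
eigenvalues. Figure~\ref{fig:plan} shows the dependencies. A reader interested
only in Theorem~\ref{thm:FC} may go directly from Subsection~\ref{sub:loop} to
Subsection~\ref{sub:FC}.

\begin{figure}[ht]
\centering
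\begin{tikzpicture}[thick,
  every node/.style={draw,rounded corners,align=center,font=\small}]
\node (L) at (0,0) {Loop equation\\Lemma \ref{lem:loop}};
\node (F) at (4.7,0) {Factorization\\Proposition \ref{prop:fact}};
\node (C) at (9.8,0) {Fuss--Catalan law\\Theorem \ref{thm:FC}};
\node (G) at (4.7,-1.8) {Gaussian limit\\Lemma \ref{lem:gauss}};
\node (T) at (9.8,-1.8) {Fluctuations\\Theorems \ref{thm:cop}, \ref{thm:clt}};
\node (S) at (9.8,-3.5) {Spheres, Lemma \ref{lem:spheres}};
\draw[->] (L)--(F); \draw[->] (F)--(C); \draw[->] (L)--(G);
\draw[->] (F)--(G); \draw[->] (G)--(T); \draw[->] (S)--(T);
\end{tikzpicture}
\caption{Plan of the proofs.}\label{fig:plan}
\end{figure}

\section{Words of complex Ginibre matrices}\label{sec:words}

\subsection{Notations and conventions}

From now on, \emph{word} means $*$-word. The empty word $\emptyset$ is allowed,
with $G_\emptyset=I$. The symbol $x$ always denotes one letter, starred or not,
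and $x^{**}=x$. The word $w^*$ is defined by reversing $w$ and applying $*$ to
each letter. We write $|w|$ for the length of $w$, and $\deg w$ for its number
of unstarred letters minus its number of starred letters. The normalized traces
\[
t_w:=\tfrac1N\Tr G_w
\qquad\text{satisfy}\qquad
t_\emptyset=1,\quad t_{pq}=t_{qp},\quad \overline{t_w}=t_{w^*}.
\]
A sum over $v=px^*q$ has one term for each occurrence of $x^*$ in $v$; the
possibly empty words $p$ and $q$ are the parts of $v$ to its left and right.
Implied constants may depend on the words and coefficients involved, but not on
$N$. Almost sure statements hold for any coupling of the different values
of~$N$.

\subsection{Complex Gaussian variables and integration by parts}

The law $\mathscr N_\C(0,\sigma^2)$ has density
$(\pi\sigma^2)^{-1}e^{-|g|^2/\sigma^2}$ on $\C$. Call a function \emph{tame} if
it is $C^1$ in the real sense and grows at most polynomially, together with its
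first derivatives. Since
$\partial_{\bar g}\,e^{-N|g|^2}=-Ng\,e^{-N|g|^2}$, integration by parts gives
\begin{equation}\label{eq:ibp}
\E[g\,\Phi(g)]=\tfrac1N\,\E[\partial_{\bar g}\Phi(g)]
\qquad\text{for $g\sim\mathscr N_\C(0,1/N)$ and tame $\Phi$.}
\end{equation}

\subsection{The loop equation for complex Ginibre matrices}\label{sub:loop}

\begin{lemma}[Loop equation]\label{lem:loop}
For each letter $x$ and word $v$ there is a first order differential operator
$D$ such that, for every tame function $F$ of finitely many of the matrices and
every word $w$,
\begin{equation}\label{eq:loop}
\E[t_{xv}F]=\sum_{v=px^*q}\E[t_pt_qF]+\frac1{N^2}\,\E[DF],
\qquad\quad
Dt_w=\sum_{w=rx^*s}t_{vsr}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the matrix of the letter $x$, and put
\[
\partial_{ij}:=\partial/\partial\overline{X_{ij}},
\qquad
D:=\sum_{i,j}(G_v)_{ji}\,\partial_{ij}.
\]
Then $\partial_{ij}X^*$ is the matrix unit $E_{ji}$, and $\partial_{ij}$
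annihilates the matrix of every other letter, including $X$. As
$t_{xv}=N^{-1}\sum_{i,j}X_{ij}(G_v)_{ji}$, formula \eqref{eq:ibp} gives
\[
\E[t_{xv}F]=\frac1{N^2}\,
\E\Big[F\sum_{i,j}\partial_{ij}(G_v)_{ji}+DF\Big].
\]
The product rule finishes the proof, because
\[
\sum_{i,j}(G_pE_{ji}G_q)_{ji}=\Tr G_p\,\Tr G_q,
\qquad
\sum_{i,j}(G_v)_{ji}\Tr(G_rE_{ji}G_s)=\Tr G_{vsr}.\qedhere
\]
\end{proof}

Dropping the term in $N^{-2}$ suggests defining nonnegative integers
$\alpha(w)$ by
\begin{equation}\label{eq:alpha}
\alpha(\emptyset)=1,\qquad
\alpha(xv)=\sum_{v=px^*q}\alpha(p)\,\alpha(q).
\end{equation}
We center the traces by setting $Z_w:=\Tr G_w-\alpha(w)N$.

\begin{proposition}[Factorization]\label{prop:fact}
For all words $w_1,\dots,w_k$,
\begin{equation}\label{eq:fact}
\E[t_{w_1}\cdots t_{w_k}]=\alpha(w_1)\cdots\alpha(w_k)+O(N^{-2}).
\end{equation}
Consequently, for every word $w$, we have $\E|Z_w|^2=O(1)$, and
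$t_w\to\alpha(w)$ almost surely.
\end{proposition}

\begin{proof}
We use induction on the total length $n=\sum_l|w_l|$, the case $n=0$ being
trivial. If $n>0$, we may assume that $w_1=xv$. Apply \eqref{eq:loop} with
$F=t_{w_2}\cdots t_{w_k}$. Each $t_pt_qF$, and each term of $DF$, is a product
of normalized traces of total length $n-2$. By induction $\E[DF]=O(1)$, and the
right side of \eqref{eq:loop} equals
\[
\sum_{v=px^*q}\alpha(p)\alpha(q)\,\alpha(w_2)\cdots\alpha(w_k)+O(N^{-2}).
\]
In view of \eqref{eq:alpha}, this is \eqref{eq:fact}.

In particular $\alpha(w)=\lim\E\,t_w$, so $\alpha(w^*)=\alpha(w)$. Expanding the
product and using \eqref{eq:fact},
\[
\E|t_w-\alpha(w)|^2
=\E\big[(t_w-\alpha(w))(t_{w^*}-\alpha(w^*))\big]=O(N^{-2}).
\]
This is the bound on $Z_w$. It also shows that $\sum_N|t_w-\alpha(w)|^2$ has
finite expectation, so its terms tend to zero almost surely.
\end{proof}

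We record two properties of $\alpha$:
\begin{equation}\label{eq:props}
\alpha(pq)=\alpha(qp),\qquad\qquad
\alpha(w)=0\quad\text{unless}\quad\deg w=0.
\end{equation}
The first is inherited from $t_{pq}=t_{qp}$. The second follows from
\eqref{eq:alpha} by induction, since $\deg(xpx^*q)=\deg p+\deg q$.

\subsection{Limit theorem for the trace of a word}\label{sub:clt}

We first recall the parameters of \cite{DP}. The \emph{face} $f_w$ is an
oriented disc whose boundary is divided into $|w|$ sides, labelled in order by
the letters of $w$. By convention $f_\emptyset$ is a sphere. An
\emph{admissible pairing} of $(w_1,\dots,w_k)$ partitions the sides of the
disjoint faces $f_{w_1},\dots,f_{w_k}$ into pairs with labels $x,x^*$. Gluing
paired sides in opposite boundary directions produces a closed oriented surface.
The pairing is \emph{spherical} if this surface is a single sphere. Let $a_w$,
$b_w$ and $c_w$ be the numbers of spherical pairings of $(w)$, $(w,w^*)$ and
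$(w,w)$. The following statement contains Theorem~\ref{thm:clt}.

\begin{theorem}[{\cite[Theorem 2.4]{DP}}]\label{thm:abc}
For every word $w$, we have $\E\Tr G_w=a_wN+O(1/N)$ and
\[
\Tr G_w-a_wN\distconv A+\ii B,
\]
where $A\sim\mathscr N_\R(0,\frac{b_w+c_w}2)$ and
$B\sim\mathscr N_\R(0,\frac{b_w-c_w}2)$ are independent.
\end{theorem}

The covariance will come from the integers $\beta(u,w)$ defined by
$\beta(\emptyset,w)=0$ and
\begin{equation}\label{eq:beta}
\beta(xv,w)=\sum_{v=px^*q}\big(\alpha(p)\beta(q,w)+\alpha(q)\beta(p,w)\big)
+\sum_{w=rx^*s}\alpha(vsr).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $Y=\sum_{l=1}^k\lambda_lZ_{w_l}$, with fixed $\lambda_l\in\C$, be real for
all values of the matrices. Then
$\sigma^2:=\sum_{j,l}\lambda_j\lambda_l\,\beta(w_j,w_l)$ is nonnegative, and $Y$
converges in distribution to $\mathscr N_\R(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Let $F=e^{\ii\theta Y}$ and $\varphi(\theta)=\E F$, with $\theta$ in a fixed
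bounded interval; all error terms are uniform in $\theta$. In \eqref{eq:loop},
use $DF=\ii\theta F\,DY$ and write each normalized trace as
$t_u=\alpha(u)+Z_u/N$. The leading terms cancel by \eqref{eq:alpha}. After
multiplication by $N$, what remains is
\begin{align*}
\E[Z_{xv}F]={}&\sum_{v=px^*q}
\E\Big[\Big(\alpha(p)Z_q+\alpha(q)Z_p+\frac{Z_pZ_q}N\Big)F\Big]\\
&+\ii\theta\sum_l\lambda_l\sum_{w_l=rx^*s}
\E\Big[\Big(\alpha(vsr)+\frac{Z_{vsr}}N\Big)F\Big].
\end{align*}
Since $|F|=1$, the two fractions contribute $O(1/N)$, by
Proposition~\ref{prop:fact} and Cauchy--Schwarz. The other terms reproduce the
recursion \eqref{eq:beta}. Induction on $|u|$, starting from $Z_\emptyset=0$,
therefore gives
\[
\E[Z_uF]=\ii\theta\,\varphi(\theta)\sum_l\lambda_l\,\beta(u,w_l)+O(1/N).
\]
Hence $\varphi'(\theta)=\ii\,\E[YF]=-\sigma^2\theta\,\varphi(\theta)+O(1/N)$.
Thus $e^{\sigma^2\theta^2/2}\varphi(\theta)$ has derivative $O(1/N)$ and equals
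$1$ at $0$, so that $\varphi(\theta)\to e^{-\sigma^2\theta^2/2}$. The relations
$\varphi(-\theta)=\overline{\varphi(\theta)}$ and $|\varphi|\le1$ force
$\sigma^2\ge0$, and L\'evy's continuity theorem applies.
\end{proof}

It remains to identify the constants, which we do by Tutte's decomposition.

\begin{lemma}\label{lem:spheres}
There are $\alpha(w)$ spherical pairings of $(w)$, and $\beta(u,w)$ spherical
pairings of $(u,w)$.
\end{lemma}

\begin{proof}
The initial values agree, since $f_\emptyset$ is a sphere and a separate
component of any surface in which it appears. To obtain the recursions, we sort
the pairings of $(xv)$, or of $(xv,w)$, by the partner of the first side $x$.

Suppose the partner lies on the other face, so that $w=rx^*s$. Gluing these two
sides merges the faces into $f_{vsr}$. The remaining pairs must be a spherical
pairing of $(vsr)$, which gives the last sum in \eqref{eq:beta}.

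Suppose instead that it lies on the same face, so that $v=px^*q$. A chord
joining the midpoints of the two sides becomes a simple closed curve on the
glued surface $S$. Cut along this curve and cap the two new boundary circles
with discs. This replaces $f_{xv}$ by $f_p$ and $f_q$, each containing one cap,
and leaves all other pairs unchanged. Now $S$ is a sphere if and only if the
new surface consists of two spheres, one containing $f_p$ and the other $f_q$.
Indeed, a simple closed curve divides a sphere into two discs
(Jordan--Schoenflies), and conversely a connected sum of two spheres is a
sphere. For a single face this gives \eqref{eq:alpha}. If $f_w$ is present, it
belongs to exactly one of the two spheres, which gives the first sum in
\eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abc}]
By Lemma~\ref{lem:spheres}, $a_w=\alpha(w)$, so the estimate of the mean is
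\eqref{eq:fact} with $k=1$. By the same lemma, exchanging the two faces shows
that $\beta$ is symmetric, and reflecting them shows that
$\beta(w^*,w^*)=\beta(w,w)$. Given $\zeta=\xi+\ii\eta$, apply
Lemma~\ref{lem:gauss} to
\[
Y=\xi\operatorname{Re}Z_w+\eta\operatorname{Im}Z_w
=\tfrac12\big(\bar\zeta Z_w+\zeta Z_{w^*}\big).
\]
The limit is a centered Gaussian of variance
\[
\frac{\bar\zeta^2c_w+2|\zeta|^2b_w+\zeta^2c_w}4
=\frac{b_w+c_w}2\,\xi^2+\frac{b_w-c_w}2\,\eta^2 .
\]
This is nonnegative for all $\xi,\eta$, and the Cram\'er--Wold theorem concludes
the proof.
\end{proof}

\section{Applications}\label{sec:app}

Throughout this section, $w$ is a $*$-free word of length $m\ge1$.

\subsection{Singular values of words: the Fuss--Catalan law}\label{sub:FC}

The distribution $\rho_{\FC}^s$ is the compactly supported probability measure
on $[0,\infty)$ with moments $\FC_s(k)=\frac1{sk+1}\binom{sk+1}k$; see
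\cite{PZ}. By Lagrange inversion, $\sum_k\FC_s(k)z^k$ is the unique formal power
series $H$ satisfying $H=1+zH^s$; see \cite[Section 7.5]{GKP}.

\begin{proof}[Proof of Theorem \ref{thm:FC}]
The $k$-th moment of the empirical measure is $t_{(w^*w)^k}$. By
Proposition~\ref{prop:fact}, almost surely it converges to $\alpha((w^*w)^k)$
for every $k$. Convergence of all moments to those of a compactly supported
measure implies weak convergence, so it suffices to compute these numbers.

For each suffix $u$ of $w$, define the formal series
\[
H_u:=\sum_{k\ge0}\alpha\big(u\,(w^*w)^k\,u^*\big)\,z^k,
\qquad H:=H_\emptyset .
\]
We claim that extending the suffix by one letter multiplies the series by $H$:
\begin{equation}\label{eq:ladder}
H_{xu}=H_u\,H\qquad\text{whenever } w=yxu.
\end{equation}
Given this, $H_w=H^{m+1}$. On the other hand $w(w^*w)^kw^*$ is a cyclic rotation
of $(w^*w)^{k+1}$, so $H=1+zH_w$ by \eqref{eq:props}. Hence $H=1+zH^{m+1}$,
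which proves the theorem.

To prove \eqref{eq:ladder}, note that the coefficient of $z^k$ in $H_{xu}$ is
$\alpha(xv)$, where
\[
v=u\,(w^*w)^k\,u^*x^*,\qquad w^*=u^*x^*y^* .
\]
By \eqref{eq:props}, only splittings $v=px^*q$ with $\deg p=0$ contribute to
\eqref{eq:alpha}. The starred letters of $v$ form $k+1$ blocks: $k$ copies of
$w^*$ and the final $u^*x^*$. Each block begins with $u^*x^*$, and the prefix of
$v$ before it has degree $|u|$. The degree drops by one at each letter of the
block. So exactly one letter in each block follows a prefix of degree zero,
namely the $x^*$ just after $u^*$. This holds whether or not $x$ occurs
elsewhere in $w$.

The splittings to consider are therefore those with $p=u(w^*w)^lu^*$, for
$0\le l\le k$. If $l=k$, then $q$ is empty. Otherwise
$q=y^*w\,(w^*w)^{k-l-1}u^*x^*$, which is a cyclic rotation of $(w^*w)^{k-l}$.
Thus
\[
\alpha(xv)=\sum_{l=0}^k
\alpha\big(u(w^*w)^lu^*\big)\,\alpha\big((w^*w)^{k-l}\big),
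\]
and this is \eqref{eq:ladder}.
\end{proof}

\subsection{Mixed moments of $*$-free words}

The same count of degrees recovers the result of \cite[Section 3.2]{DP} that the
limiting mixed moments of $G_w$ depend only on $m$. For a word $u$, let $\hat u$
be obtained by changing every index to $1$ and keeping the stars.

\begin{proposition}
If $U$ is a concatenation of copies of $w$ and $w^*$, then
$\lim\E\,t_U=\lim\E\,t_{\hat U}$.
\end{proposition}

\begin{proof}
Each letter of $U$ moves the degree of the prefix between two consecutive
integers $h-1$ and $h$; call $h$ its level. A letter of level $h$ has the same
index as the letter in position $h$ modulo $m$ of $w$. If $xpx'$ is a contiguous
subword of $U$, with $\deg p=0$ and exactly one of $x,x'$ starred, then $x$ and
$x'$ have the same level, so $x'=x^*$. For every contiguous subword $u$ of $U$,
the recursions \eqref{eq:alpha} for $u$ and $\hat u$ thus have the same
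splittings with $\deg p=0$. Induction on $|u|$ gives
$\alpha(u)=\alpha(\hat u)$, and Proposition~\ref{prop:fact} applies.
\end{proof}

\subsection{Fluctuation of eigenvalues of $*$-free words}

\begin{proof}[Proof of Theorem \ref{thm:cop}]
First, $\alpha(gh^*)=\mathbf 1_{g=h}$ for $*$-free words $g,h$. This is clear
from \eqref{eq:props} if $g$ is empty. If $g=xg'$, every word $q$ in
\eqref{eq:alpha} consists of starred letters, so only $q=\emptyset$ can
contribute. That term is present exactly when $h=xh'$, and equals
$\alpha(g'(h')^*)$, so the claim follows by induction.

Now let $u=xv$ and $h$ be nonempty and $*$-free. Then $\alpha(u)=0$, and
$\beta(u,h)=\beta(u^*,h^*)=0$ because the sums in \eqref{eq:beta} are empty.
Moreover,
\[
\beta(h^*,u)=\beta(u,h^*)=\sum_{h=sxr}\alpha\big(v(rs)^*\big)
=\sum_{h=sxr}\mathbf 1_{u=xrs}
\]
is the number of cyclic shifts, among the $|h|$ possible ones, that turn $h$
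into $u$. The shifts fixing the periodic sequence $\cdots www\cdots$ are the
multiples of $m/\cop(w)$. Hence
$\beta(w^j,(w^l)^*)=\mathbf 1_{j=l}\;j\cop(w)$.

By Lemma~\ref{lem:gauss}, for any $\zeta_1,\dots,\zeta_k\in\C$ the variable
$\sum_j\operatorname{Re}(\bar\zeta_j\Tr G_w^j)$ converges to a centered Gaussian
of variance $\frac12\sum_j j\cop(w)|\zeta_j|^2$. The Cram\'er--Wold theorem
gives the stated joint limit.
\end{proof}

\end{document}
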